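\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Harmonic Hopf constructions]{Harmonic Hopf constructions between spheres: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and the main result}

This note gives a short proof of the existence theorem of Ding, Fan and Li [DFL] for harmonic Hopf constructions. Let $F:S^p\times S^q\to S^n$ be a bi-eigenmap with eigenvalues $\lambda,\mu>0$. Following Smith [Sm], one looks for harmonic maps $u:S^{p+q+1}\to S^{n+1}$ of the form
$$
u(\xi\sin t,\ \eta\cos t)=(F(\xi,\eta)\sin\alpha(t),\ \cos\alpha(t)),
$$
with $\xi\in S^p$, $\eta\in S^q$ and $0\le t\le\frac\pi2$. This leads (see [ER]) to the boundary value problem
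\begin{equation}\label{ode}
\ddot\alpha+(p\cot t-q\tan t)\dot\alpha
-\Big(\frac{\lambda}{\sin^2t}+\frac{\mu}{\cos^2t}\Big)\sin\alpha\cos\alpha=0,
\end{equation}
\begin{equation}\label{bc}
\lim_{t\to0^+}\alpha(t)=0,\qquad \lim_{t\to\frac\pi2^-}\alpha(t)=\pi .
\end{equation}
For $p,q\ge2$ the problem was solved by Ding [D]. Eells and Ratto [ER] showed that for $p=q=1$ it is solvable exactly when $\lambda=\mu$, and that for $p=1<q$ a solution can exist only if $\mu>q\lambda$. The sufficiency of this inequality, conjectured in [D], is the main theorem of [DFL].

\begin{theorem}\label{main}
Let $p=1$, $q>1$, $\lambda\ge1$ and $\mu>q\lambda$. Then \eqref{ode}--\eqref{bc} has a solution with $0<\alpha<\pi$ and $\dot\alpha>0$ on $(0,\frac\pi2)$.
\end{theorem}

The proof in [DFL] joins two minimizers, constructed in [D], at a point $s$ where both equal $\frac\pi2$, and shows that the jump of the derivative changes sign as $s$ varies. One sign is taken from Gastel [G1]. The other needs a blow-up analysis, a family of barriers and asymptotic estimates of two integrals, in which $\lambda=1$ is a separate case. Gastel [G2] also settled the case $p=1<q$. I cite that paper from memory and have not been able to compare its proof with this one.

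The proof below shoots from a regular point. From the theory of differential equations it uses only existence, uniqueness and continuous dependence for a Lipschitz initial value problem. It needs no minimization, blow-up or singular initial value problem, and it treats all $\lambda\ge1$ together.

Several of its ingredients are old. The pendulum point of view is Smith's, and the idea of following the point where $\alpha=\frac\pi2$ is Ding's. The energy identity \eqref{W} is the differential form of the identity in [DFL, \S4]. Shooting has been applied to related equations in [BC], [G1], [Si] and, together with minimization and blow-up, in [J]. The step that I have not seen elsewhere is in Section 3: past the equator, $\cot\frac\alpha2$ satisfies a \emph{linear} differential inequality. This replaces the asymptotic analysis.

\medskip
\noindent{\bf An application.}
As noted in [DFL], if $\psi:S^q\to S^{2m-1}\subset\mathbb{C}^m$ is an eigenmap with eigenvalue $\mu>k^2q$, where $k\ge1$ is an integer and $q\ge2$, then the theorem applies to $F=e^{ik\theta}\psi$ and gives a harmonic map $S^{q+2}\to S^{2m}$.

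\medskip
We begin by removing the first order term. Assume the hypotheses of Theorem \ref{main} and put
$$
f=\sin t\cos^qt,\qquad K=\cos^{2q-2}t\,(\lambda\cos^2t+\mu\sin^2t).
$$
Then
\begin{equation}\label{Kdot}
\dot K=2\sin t\cos^{2q-3}t\,\big[(\mu-q\lambda)\cos^2t-(q-1)\mu\sin^2t\big],
\end{equation}
so $\dot K$ has a single zero $t_*$ in $(0,\frac\pi2)$, where it changes from positive to negative. The variable $x=\int_{t_*}^t d\tau/f(\tau)$ maps $(0,\frac\pi2)$ increasingly onto $\R$. From now on $\alpha$ and $K$ are regarded as functions of $x$, and a prime denotes $d/dx=f\,d/dt$. Equation \eqref{ode} becomes
\begin{equation}\label{pend}
\alpha''=K(x)\sin\alpha\cos\alpha ,
\end{equation}
and \eqref{bc} becomes $\alpha(-\infty)=0$, $\alpha(+\infty)=\pi$. We need three properties of the positive function $K$.

\begin{itemize}
\item[(K1)] $K'>0$ on $(-\infty,0)$, $K'<0$ on $(0,\infty)$, $K(-\infty)=\lambda$ and $K(+\infty)=0$.
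\item[(K2)] $\displaystyle\int_{-\infty}^0K'(x)\cosh^2(\sqrt\lambda\,x)\,dx=\infty$.
\item[(K3)] $\displaystyle\int_b^\infty\!\!\int_x^\infty K(y)\,dy\,dx=\infty$ for every $b\in\R$.
\end{itemize}

Property (K1) follows from \eqref{Kdot} and the definition of $K$. For (K2), note that $f(t)\le t$ gives $|x|\ge\log(t_*/t)$ when $t\le t_*$. As $\lambda\ge1$, we get $\cosh(\sqrt\lambda\,x)\ge t_*/(2t)$. The integral is therefore at least $\frac14t_*^2\int_0^{t_*}\dot K\,t^{-2}dt$, which diverges because $\dot K/t\to2(\mu-q\lambda)>0$ as $t\to0$. For (K3), we have $K/f\ge\mu\sin t\cos^{q-2}t$. Hence the inner integral is at least $\frac{\mu}{q-1}\cos^{q-1}t$, and $\cos^{q-1}t\,dx=dt/(\sin t\cos t)$ is not integrable near $\frac\pi2$.

By (K1) and (K2) we can fix $s_0<0<s_1$ such that
\begin{equation}\label{s01}
\int_{s_0}^0K'(x)\cosh^2(\sqrt\lambda\,x)\,dx\ge4K(0),\qquad K(s_1)=\lambda .
\end{equation}
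The right side of \eqref{pend} is globally Lipschitz in $\alpha$, so all solutions are defined on $\R$. The theorem reduces to the following statement about half-lines.

\begin{proposition}\label{prop}
For every $a\le s_0$, equation \eqref{pend} has a solution such that $0<\alpha<\pi$ and $\alpha'>0$ on $[a,\infty)$, and
$$
\alpha(s)=\tfrac\pi2,\qquad \lambda\le\alpha'(s)^2\le K(0)
$$
for some $s\in[s_0,s_1]$.
\end{proposition}

\noindent{\it Proof of Theorem \ref{main}.}
Let $a\to-\infty$ along a sequence for which the bounded pairs $(s,\alpha'(s))$ converge. By continuous dependence, the solutions converge in $C^1_{\rm loc}(\R)$ to a solution $\alpha$ with $0\le\alpha\le\pi$ and $\alpha'\ge0$ on $\R$, and with $\alpha(s)=\frac\pi2$, $\alpha'(s)>0$ at some point $s$.

If $\alpha$ took the value $0$ or $\pi$, then $\alpha'$ would vanish there and $\alpha$ would be constant by uniqueness. So $0<\alpha<\pi$. By \eqref{pend}, the nonnegative function $\alpha'$ increases strictly before $s$ and decreases strictly after $s$. Thus $\alpha'>0$.

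The limits $\ell_-=\alpha(-\infty)\in[0,\frac\pi2)$ and $\ell_+=\alpha(+\infty)\in(\frac\pi2,\pi]$ exist. If $\ell_->0$, then $\alpha''\to\lambda\sin\ell_-\cos\ell_->0$ as $x\to-\infty$, which is incompatible with $\alpha'>0$. If $\ell_+<\pi$, then $\alpha''\le-\delta K$ on some half-line $[b,\infty)$, with $\delta>0$. Since $\alpha'>0$, this gives $\alpha'(x)\ge\delta\int_x^\infty K$ for $x\ge b$, and (K3) makes $\alpha$ unbounded. Hence $\ell_-=0$ and $\ell_+=\pi$. \hfill Q.E.D.

\medskip
Sections 2 and 3 describe the two ways in which a shot can miss, and Section 4 finds a shot between them.

\section{Energy analysis}

Fix $a\le s_0$. For $c\in(0,\frac\pi2]$ let $\alpha=\alpha_c$ be the solution of \eqref{pend} with
$$
\alpha(a)=c,\qquad \alpha'(a)=\sqrt\lambda\,\sin c .
$$
We say that $\alpha$
\begin{itemize}
\item \emph{overshoots} if, for some $x>a$, $\alpha(x)>\pi$ and $\alpha'>0$ on $[a,x]$;
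\item \emph{turns back} if, for some $x>a$, $\alpha'(x)<0$ and $\alpha<\pi$ on $[a,x]$.
\end{itemize}

Since $\alpha'(a)>0$ and $\alpha$ is convex while $0<\alpha<\frac\pi2$, there is a first point $s=s(c)\ge a$ with $\alpha(s)=\frac\pi2$, and $\alpha'>0$ on $[a,s]$. Multiplying \eqref{pend} by $2\alpha'$ gives $(\alpha'^2)'=K\,(\sin^2\alpha)'$. Hence
$$
\alpha'(s)^2=\lambda\sin^2c+\int_a^sK\,(\sin^2\alpha)'\,dx .
$$
The right side is a weighted average of $\lambda$ and of the values of $K$ on $[a,s]$, with nonnegative weights of total mass $1$. So (K1) yields
\begin{equation}\label{speed}
\min\{\lambda,K(s)\}\le\alpha'(s)^2\le K(0).
\end{equation}
The same multiplication shows that the energy $W=\alpha'^2-K\sin^2\alpha$ satisfies
\begin{equation}\label{W}
W'=-K'\sin^2\alpha .
\end{equation}

\begin{lemma}\label{late}
If $s\ge s_1$, then $\alpha$ overshoots.
\end{lemma}

\noindent{\it Proof.}
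Here $K(s)\le\lambda$, so \eqref{speed} gives $W(s)\ge0$. By \eqref{W} and (K1), $W$ is nondecreasing on $[s,\infty)$, and $W'(s)>0$. Therefore $\alpha'^2\ge W>0$ on $(s,\infty)$. Thus $\alpha'$ stays positive, and it is bounded away from $0$ for large $x$. \hfill Q.E.D.

\section{Comparison}

If $\alpha$ crosses $\frac\pi2$ early, we compare $\cot\frac\alpha2$ with $\cosh(\sqrt\lambda\,x)$.

\begin{lemma}\label{early}
If $s\le s_0$, then $\alpha$ turns back.
\end{lemma}

\noindent{\it Proof.}
On $[a,0]$ we have $W'\le0$ and $(K+W)'=K'\cos^2\alpha\ge0$. Since $K(a)>\lambda$,
$$
W(a)=(\lambda-K(a))\sin^2c<0,\qquad (K+W)(a)=K(a)\cos^2c+\lambda\sin^2c\ge\lambda .
$$
It follows that
\begin{equation}\label{trap}
W<0\quad\text{and}\quad K+W\ge\lambda\qquad\text{on }[a,0].
\end{equation}
The first inequality prevents $\sin\alpha$ from vanishing, so $0<\alpha<\pi$ on $[a,0]$. It remains to show that $\alpha'<0$ somewhere in $[s,0]$.

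Suppose instead that $\alpha'\ge0$ on $[s,0]$. Then $\frac\pi2\le\alpha<\pi$ on this interval, and
$$
T=\cot\frac\alpha2=\frac{\sin\alpha}{1-\cos\alpha}
$$
satisfies $0<T\le1$ and $T'=-\alpha'/(1-\cos\alpha)\le0$. Differentiate again, use \eqref{pend}, and substitute $\alpha'^2=W+K(1-\cos^2\alpha)$:
$$
T''=\Big(\frac{\alpha'^2}{1-\cos\alpha}-K\cos\alpha\Big)T
=\Big(K+\frac{W}{1-\cos\alpha}\Big)T .
$$
As $1-\cos\alpha\ge1$, the two inequalities \eqref{trap} give
$$
T''\ge(K+W)\,T\ge\lambda T\qquad\text{on }[s,0].
$$

Put $C(x)=\cosh(\sqrt\lambda\,x)$. The function $T'C-TC'$ has derivative $(T''-\lambda T)C\ge0$ and equals $T'(0)\le0$ at $x=0$. It is thus nonpositive on $[s,0]$, so $T/C$ is nonincreasing and $T\ge T(0)\,C$ there. Also $\sin\alpha=2T/(1+T^2)$ lies between $T$ and $2T$. Hence
$$
\sin\alpha(x)\ge\tfrac12\sin\alpha(0)\,C(x)\qquad\text{for } s\le x\le0 .
$$
Now \eqref{W} and $W(s)<0$ give
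$$
\tfrac14\sin^2\alpha(0)\int_s^0K'C^2\,dx\le\int_s^0K'\sin^2\alpha\,dx
<-W(0)\le K(0)\sin^2\alpha(0).
$$
So $\int_s^0K'C^2\,dx<4K(0)$. Since $s\le s_0$, this contradicts \eqref{s01}. \hfill Q.E.D.

\section{Proof of the proposition}

The values of $c$ for which $\alpha_c$ overshoots, and those for which it turns back, form two disjoint subsets of $(0,\frac\pi2]$. Both are relatively open by continuous dependence, and neither is empty. Indeed, $\alpha_c\to0$ uniformly on $[a,s_1]$ as $c\to0$, so Lemma \ref{late} applies for small $c$. On the other hand $s(\frac\pi2)=a\le s_0$, so Lemma \ref{early} applies for $c=\frac\pi2$. Since $(0,\frac\pi2]$ is connected, some $\alpha=\alpha_c$ neither overshoots nor turns back.

By the two lemmas, this solution has $s_0<s<s_1$. Then $K(s)>\lambda$, and \eqref{speed} gives $\lambda\le\alpha'(s)^2\le K(0)$.

Finally, suppose there is a first point $x>s$ at which $\alpha=\pi$ or $\alpha'=0$. If $\alpha(x)=\pi$, then $\alpha'(x)>0$ by uniqueness, and $\alpha$ overshoots. Otherwise $\alpha'(x)=0$ and $\frac\pi2<\alpha(x)<\pi$, so $\alpha''(x)<0$ and $\alpha$ turns back. Both cases are excluded. Hence $\alpha'>0$ and $c\le\alpha<\pi$ on $[a,\infty)$. \hfill Q.E.D.

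\vspace{.2in}
\begin{center}
{\bf REFERENCES}
\end{center}

\footnotesize
\begin{description}

\item[{[BC]}] P. Bizo\'n and T. Chmaj, {\em Harmonic maps between spheres}, Proc. Roy. Soc. London Ser. A {\bf 453} (1997), 403--415.

\item[{[D]}] W.-Y. Ding, {\em Harmonic Hopf constructions between spheres}, Internat. J. Math. {\bf 5} (1994), 849--860.

\item[{[DFL]}] W.-Y. Ding, H. Fan and J. Li, {\em Harmonic Hopf constructions between spheres II}, arXiv:math/0106234.

\item[{[ER]}] J. Eells and A. Ratto, {\em Harmonic maps and minimal immersions with symmetries}, Ann. of Math. Studies {\bf 130}, Princeton Univ. Press, 1993.

\item[{[G1]}] A. Gastel, {\em Singularities of first kind in the harmonic map and Yang--Mills heat flows}, Math. Z. {\bf 242} (2002), 47--62.

\item[{[G2]}] A. Gastel, {\em On the harmonic Hopf construction}, Proc. Amer. Math. Soc. {\bf 132} (2004), 607--615.

\item[{[J]}] R. Jiang, {\em Harmonic maps with potential from $\R^2$ into $S^2$}, arXiv:1301.1014.

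\item[{[Si]}] A. Siffert, {\em Infinite families of harmonic self-maps of spheres}, arXiv:1501.06157.

\item[{[Sm]}] R. T. Smith, {\em Harmonic mappings of spheres}, Amer. J. Math. {\bf 97} (1975), 364--385.

\end{description}

\end{document}
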